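\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[bookmarksnumbered=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\ZZZ}{\mathbb{Z}}
\newcommand{\RRR}{\mathbb{R}}
\newcommand{\TTT}{\mathbb{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\kF}{k_{\mathrm{F}}}
\newcommand{\BF}{B_{\mathrm{F}}}
\newcommand{\BFc}{B_{\mathrm{F}}^c}
\newcommand{\psiF}{\psi_{\mathrm{F}}}
\newcommand{\HF}{\mathrm{HF}}
\newcommand{\RPA}{\mathrm{RPA}}
\newcommand{\bos}{(\mathrm{b})}
\newcommand{\di}{\mathrm{d}}
\newcommand{\La}{L^2_{\mathrm{a}}(\TTT^{3N})}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\ev}[1]{\langle #1 \rangle_\Phi}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}

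\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Momentum Distribution of a Fermi Gas\\ from a Projected Bosonic State}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For interacting fermions on the three-dimensional torus in mean-field scaling, Benedikter and Lill proved that there are trial states which reach the ground state energy to the precision of the random phase approximation and whose momentum distribution obeys an explicit integral formula. We give a short proof of their theorem, with a smaller error term. Our trial state is the ground state of an exactly bosonic quadratic Hamiltonian, restricted to configurations of well-separated particle--hole pairs. These configurations embed isometrically into the fermionic Hilbert space, and Wick's theorem controls the restriction. The proof uses no patches, no approximate Bogoliubov transformation, no commutator expansion, and no bootstrap.
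\end{abstract}

\section{Introduction and Main Result}
\label{sec:intro}

Let $N$ spinless fermions move on the torus $\TTT^3 := \RRR^3/(2\pi\ZZZ)^3$. In the mean-field scaling limit their Hamiltonian is
\begin{equation}
	H_N := -\hbar^2 \sum_{j=1}^N \Delta_{x_j} + \frac1N \sum_{i<j}^N V(x_i-x_j)\;, \qquad \hbar := N^{-\frac13}\;,
\end{equation}
on the space $\La$ of antisymmetric wave functions, and $E_N := \inf\sigma(H_N)$ is the ground state energy. The potential $V(x) = \sum_{k\in\ZZZ^3} \hat V_k e^{ik\cdot x}$ is real. We assume throughout that $\hat V_k \ge 0$, and that $\hat V_k = 0$ for $|k| > R$. Then $\hat V_{-k} = \hat V_k$, and the set of momentum transfers
\[
	\Gamma := \{k \in \ZZZ^3\setminus\{0\} : \hat V_k > 0\}
\]
is finite and symmetric. We take particle numbers that fill a Fermi ball,
\begin{equation}
	N = |\BF|\;, \qquad \BF := \{k\in\ZZZ^3 : |k| \le \kF\}\;, \qquad \BFc := \ZZZ^3\setminus\BF\;,
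\end{equation}
so that $\kappa := \hbar\kF = \kappa_0 + \cO(\hbar)$ with $\kappa_0 := (3/(4\pi))^{1/3}$. The Fermi momentum $\kF$ is always assumed to be large. Constants, written $C$ or implied by $\cO$, depend only on $V$ and $R$.

Let $\psiF$ be the Slater determinant of the plane waves with momenta in $\BF$, and let $E_N^\HF := \langle\psiF, H_N\psiF\rangle$ be the Hartree--Fock energy. The next order of $E_N$ is given by the random phase approximation (RPA) \cite{BNPSS20,BNPSS21,BPSS23,CHN23a}. Precisely, \cite[Theorem~1.1]{BPSS23} states that if $\hat V\ge0$ and $\sum_k |k|\hat V_k<\infty$, then for some $\alpha_0>0$
\begin{equation}
\label{eq:rpa}
	E_N = E_N^\HF + E_N^\RPA + \cO(N^{-\frac13-\alpha_0})\;,
\end{equation}
where
\begin{equation}
\label{eq:ERPA}
	E_N^\RPA := \hbar\kappa_0 \sum_{k\in\ZZZ^3} |k| \left( \frac1\pi \int_0^\infty \log\Big(1 + 2\pi\kappa_0\hat V_k \big(1-\mu\arctan\tfrac1\mu\big)\Big) \di\mu - \frac\pi2 \kappa_0 \hat V_k \right).
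\end{equation}

We are interested in the momentum distribution of states that reach this precision. Let $a_q^*$ and $a_q$ create and annihilate a fermion in the plane wave of momentum $q\in\ZZZ^3$. For a normalized $\psi \in \La$, the probability of finding a particle or a hole at $q$ is
\begin{equation}
	n_q := \begin{cases}
		\langle\psi, a_q^* a_q \psi\rangle & \text{for } q\in\BFc\\
		1-\langle\psi, a_q^* a_q \psi\rangle & \text{for } q\in\BF\;.
	\end{cases}
\end{equation}
The RPA prediction for $n_q$ goes back to Daniel and Vosko \cite{DV60}. Its mean-field version was established for a trial state by Benedikter and Lill \cite{BL23}, and our purpose is to prove their theorem by a simpler route. The statement uses the notation
\begin{equation}
\label{eq:abbreviations}
\begin{aligned}
	\lambda_{q,k} &:= \frac{|k\cdot q|}{|k||q|}\;, \qquad
	Q_k^{(0)}(\mu) := 2\pi\kappa\hat V_k \Big(1-\mu\arctan\frac1\mu\Big) = 2\pi\kappa\hat V_k \int_0^1 \frac{s^2\,\di s}{s^2+\mu^2}\;,\\
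	\cD^q &:= \begin{cases}
		\{k\in\Gamma : q+k\in\BFc\} & \text{for } q\in\BF\\
		\{k\in\Gamma : q-k\in\BF\} & \text{for } q\in\BFc\;.
	\end{cases}
\end{aligned}
\end{equation}

\begin{theorem}[Main Result]
\label{thm:main}
Let $\hat V$ be non-negative and compactly supported, and let $N = |\BF|$. There are normalized trial states $\psi_N\in\La$ with the following properties.
\begin{itemize}
\item For some $\alpha>0$,
\begin{equation}
\label{eq:mainenergy}
	\langle\psi_N, H_N\psi_N\rangle - E_N \le C N^{-\frac13-\alpha}\;.
\end{equation}
\item For every $\epsilon>0$ and every $q\in\ZZZ^3$ such that $\lambda_{q,k}\notin(0,\epsilon)$ for all $k\in\cD^q$,
\begin{equation}
\label{eq:main}
	0 \le n_q \le N^{-\frac23} \sum_{k\in\cD^q} \frac{\hat V_k}{2\kappa|k|}\, \frac1\pi \int_0^\infty \frac{(\mu^2-\lambda_{q,k}^2)(\mu^2+\lambda_{q,k}^2)^{-2}}{1+Q_k^{(0)}(\mu)}\,\di\mu + \cE\;,
\end{equation}
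where
\begin{equation}
\label{eq:mainerror}
	|\cE| \le C\epsilon^{-1} N^{-\frac23-\frac16}\log N\;.
\end{equation}
\end{itemize}
The upper bound in \eqref{eq:main} is an equality whenever its right-hand side is finite, that is, unless $\lambda_{q,k}=0$ for some $k\in\cD^q$.
\end{theorem}

This contains \cite[Theorem~1.1]{BL23}, where the error is $C\epsilon^{-1}N^{-\frac23-\frac1{12}}$ and the condition on $\lambda_{q,k}$ is imposed for all $k$ in the ball of radius $R$. For the trial state of that paper, equality is obtained for momenta in the interior of a patch of the Fermi surface \cite[Proposition~2.1]{BL23}. Our trial state is a different one and needs no such restriction.

The same estimates bound the quasiparticle weight $Z := 1-\sup_{q\in\BF}n_q-\sup_{q\in\BFc}n_q$. They replace the factor $N^{1/12}$ in \cite[Theorem~1.2]{BL23} by a logarithm.

\begin{theorem}[Jump at the Fermi Surface]
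\label{thm:jump}
The trial states of Theorem~\ref{thm:main} satisfy
\[
	Z \ge 1 - C N^{-\frac23}\log N\;.
\]
\end{theorem}

Both theorems are proven in Section~\ref{sec:conclusion}. We quote two results without proof. The first is Wick's theorem for finitely many bosonic modes, stated in Section~\ref{sec:trialstate}. The second is the lower bound on $E_N$ contained in \eqref{eq:rpa}. As in \cite{BL23}, it enters only in \eqref{eq:mainenergy} and plays no role for the momentum distribution. The energy of the trial state, which \cite{BL23} takes from earlier papers, is estimated here in full.

\subsection{Comparison with the Literature}

The proof in \cite{BL23} uses the trial state of \cite{BNPSS20}, which is generated by a unitary transformation quadratic in almost-bosonic pair operators on patches. The occupation number is expanded in iterated commutators. The deviations from the canonical commutation relations are bounded at every order, using Gr\"onwall estimates and a bootstrap on $\sup_q n_q$. Benedikter, Lill, and Naidu \cite{BLN25} and Ou Yang \cite{OY25} treat the patchless unitary state of \cite{CHN23b}, again by a Duhamel formula and a bootstrap. Their results cover the Coulomb potential and need no cutoff on the pair energy. We do not recover these extensions, and we make no claim about the momentum distribution of the unitary trial states or of the true ground state.

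Our simplification is to perform the Bogoliubov transformation on true bosons, where it is exact, and to impose the Pauli principle afterwards by a projection. The projection commutes with all occupation numbers, so $n_q$ becomes a conditional expectation in a Gaussian state. The error analysis of \cite[Sections~6--8]{BL23} is then replaced by one application of Wick's theorem (Lemma~\ref{lem:wick}), which also controls the energy.

Several ingredients are known. The bosonic Hamiltonian with one mode per pair is Sawada's \cite{Saw57}, and its almost-bosonic form underlies \cite{CHN23a,CHN23b}. Identifying physical states with a subspace of an ideal boson space is an old idea, used by Dyson for spin waves \cite{Dys56} and by Usui \cite{Usu60} and Marumori, Yamamura, and Tokunaga \cite{MYT64} for fermion pairs. A free boson state with a hard-core projection served as a rigorous trial state for the Heisenberg ferromagnet in \cite{CGS15}. From \cite{BNPSS20} we take the cutoff near the equator, the parity argument for the cubic term, and the counting of pairs by projection along $k$. The rank-one computation in Section~\ref{sec:bosonic} is a version of those in \cite{BNPSS20,CHN23b} and \cite[Section~9]{BL23}.

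\section{Construction of the Trial State}
\label{sec:trialstate}

\paragraph{Particle--hole pairs}
For $k\in\Gamma$ let $\hat k := k/|k|$ and $L_k := \{(p,h)\in\BFc\times\BF : p-h=k\}$. We denote pairs by $x,y,z$. To $x=(p,h)\in L_k$ we associate
\begin{equation}
\label{eq:lambda}
	b_x^* := a_p^* a_h\;, \qquad
	\lambda_x := \frac{|p|^2-|h|^2}{2\kF|k|} = \hat k\cdot\frac{p+h}{2\kF} \in (0,2]\;.
\end{equation}
The operators $b_x^*$ commute with each other, and $b_x^*$ raises the kinetic energy by $2\hbar\kappa|k|\lambda_x$. We discard the pairs of very small energy and keep
\begin{equation}
	X_k := \{x\in L_k : \lambda_x\ge\eta\}\;, \qquad X := \bigcup_{k\in\Gamma}X_k\;, \qquad \eta := \hbar^{\frac12} = N^{-\frac16}\;.
\end{equation}
The reflection $x\mapsto -x := (-p,-h)$ maps $X_k$ onto $X_{-k}$ and preserves $\lambda_x$.

\paragraph{The bosonic state}
Consider the bosonic Fock space over the finite-dimensional space $\ell^2(X)$, with vacuum $\Omega$. Its creation and annihilation operators obey the canonical commutation relations (CCR) exactly: $[c_x,c_y^*]=\delta_{x,y}$ and $[c_x,c_y]=0$. We set
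\[
	\cN_x := c_x^*c_x\;, \qquad \cN := \sum_{x\in X}\cN_x\;, \qquad c(k) := \sum_{x\in X_k}c_x\;,
\]
and define the bosonic Hamiltonian
\begin{equation}
\label{eq:Hb}
	H^{\bos} := \sum_{k\in\Gamma}\bigg( 2\hbar\kappa|k| \sum_{x\in X_k}\lambda_x\cN_x + \frac{\hat V_k}{2N}\Big(2c^*(k)c(k) + c(k)c(-k) + c^*(-k)c^*(k)\Big)\bigg)\;.
\end{equation}
Let $D_k$ be the diagonal matrix on $\ell^2(X_k)$ with entries $\lambda_x$, and let $G_k$ be the matrix on $\ell^2(X_k)$ all of whose entries equal
\begin{equation}
	g_k := N^{-\frac23}\frac{\hat V_k}{2\kappa|k|}\;.
\end{equation}
With $D := \bigoplus_k D_k$ and $G := \bigoplus_k G_k$ we define
\begin{equation}
\label{eq:matrices}
	M := \big(D^{\frac12}(D+2G)D^{\frac12}\big)^{\frac12}\;, \qquad
	A := D^{\frac12}M^{-1}D^{\frac12}\;, \qquad
	\Theta := (A-1)(A+1)^{-1}\;.
\end{equation}
These matrices are real, symmetric, block diagonal, and invariant under reflection of both indices. Since $A>0$, we have $\norm{\Theta}<1$. Let $\Phi$ be the unit vector
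\begin{equation}
\label{eq:Phi}
	\Phi := \text{const}\cdot\exp\Big(\frac12\sum_{x,y\in X}\Theta_{x,y}\,c_x^*c_{-y}^*\Big)\Omega\;,
\end{equation}
and write $\ev{\,\cdot\,} := \langle\Phi,\,\cdot\,\Phi\rangle$. This vector has only components with an even number of bosons.

We use the standard facts about such Gaussian vectors, valid for finitely many modes and any symmetric kernel of norm less than one \cite{Ber66,DG13}. The series converges, $\Phi$ lies in the domain of every power of $\cN$, and \emph{Wick's theorem} holds: the expectation of a product of $2m$ creation and annihilation operators is the sum, over all $(2m-1)!!$ pairings, of the products of the two-point functions, with the order kept inside each pair.

\paragraph{The trial state}
Two pairs $x=(p,h)$ and $y=(p',h')$ in $X$ are \emph{close}, written $x\sim y$, if $|h-h'|\le 2R$. Every pair is close to itself and to at most $C$ others. A set $\omega\subset X$ is \emph{separated} if no two distinct elements of $\omega$ are close. Let $P$ be the orthogonal projection onto the span of the orthonormal vectors
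\[
	|\omega\rangle := \prod_{x\in\omega}c_x^*\,\Omega\;, \qquad \omega \text{ separated}\;,
\]
and let $P^\perp := 1-P$. We define a linear map $J:\ran P\to\La$ and the trial state by
\begin{equation}
\label{eq:psi}
	J|\omega\rangle := \prod_{x\in\omega}b_x^*\,\psiF\;, \qquad
	\psi_N := \frac{JP\Phi}{\norm{P\Phi}}\;.
\end{equation}
Here $P\Phi\ne0$ because $\Phi$ has a vacuum component. By Lemma~\ref{lem:J} below, $\psi_N$ is normalized.

\section{Strategy of Proof of the Main Theorem}
\label{sec:strategy}

The state $\Phi$ contains $\cO(1)$ bosons on average, spread over about $N^{2/3}$ modes. Two of them are therefore rarely close, even if one prescribed mode is known to be occupied. This is why $P$ has little effect even on a quantity as small as $n_q$. To make this precise, let $X^q$ be the set of pairs in $X$ whose particle or hole is $q$. It has at most $|\Gamma|$ elements. Set
\begin{equation}
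	n_q^{\bos} := \sum_{x\in X^q}\ev{\cN_x}\;, \qquad E^{\bos} := \ev{H^{\bos}}\;.
\end{equation}

\begin{theorem}[Reduction to the Bosonic State]
\label{thm:reduction}
For all $q\in\ZZZ^3$, the trial state \eqref{eq:psi} satisfies
\begin{equation}
\label{eq:reduction}
	|n_q-n_q^{\bos}| \le CN^{-1}\;, \qquad
	\langle\psi_N,H_N\psi_N\rangle \le E_N^\HF + E^{\bos} + CN^{-\frac56}\;.
\end{equation}
\end{theorem}

The bosonic quantities can be computed exactly. For $k\in\Gamma$ and $x\in X_k$, let
\begin{equation}
\label{eq:Qw}
	Q_k(\mu) := 2g_k\sum_{y\in X_k}\frac{\lambda_y}{\mu^2+\lambda_y^2}\;, \qquad w_x := \frac{g_k}{\lambda_x}\;.
\end{equation}

\begin{proposition}[The Bosonic State]
\label{prop:bosonic}
We have $H^{\bos}\Phi = E^{\bos}\Phi$, and
\begin{align}
	E^{\bos} &= \sum_{k\in\Gamma}\frac{\hbar\kappa|k|}{\pi}\int_0^\infty\Big(\log\big(1+Q_k(\mu)\big)-Q_k(\mu)\Big)\di\mu\;, \label{eq:Eb}\\
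	\ev{\cN_x} &= \frac{g_k}{\pi}\int_0^\infty\frac{(\mu^2-\lambda_x^2)(\mu^2+\lambda_x^2)^{-2}}{1+Q_k(\mu)}\,\di\mu \qquad\text{for } x\in X_k\;. \label{eq:Nx}
\end{align}
Moreover, for all $x,y\in X$,
\begin{equation}
\label{eq:twopoint}
	|\ev{c_x^*c_y}| \le \sqrt{w_xw_y}\;, \qquad |\ev{c_xc_y}| \le \sqrt{w_xw_y}\;.
\end{equation}
\end{proposition}

Section~\ref{sec:separated} relates fermions to bosons on the range of $P$, and Section~\ref{sec:bosonic} proves Proposition~\ref{prop:bosonic}. Section~\ref{sec:projection} bounds the effect of $P$, which yields Theorem~\ref{thm:reduction} in Section~\ref{sec:proofreduction}. It then remains to replace $Q_k$ by $Q_k^{(0)}$ and $\lambda_x$ by $\lambda_{q,k}$, which is done in Section~\ref{sec:conclusion}.

\section{Pair Operators on Separated Configurations}
\label{sec:separated}

Let $b(k) := \sum_{x\in L_k}b_x$, where the sum includes the discarded pairs. Subsets of separated sets are separated, so every $c_x$ maps $\ran P$ into itself.

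\begin{lemma}[Exact Bosonization]
\label{lem:J}
The map $J$ is an isometry, and $b(k)J=Jc(k)$ on $\ran P$ for all $k\in\Gamma$. If $\phi\in\ran P$ is normalized, then in the state $J\phi$ we have
\begin{equation}
\label{eq:nqexact}
	n_q = \sum_{x\in X^q}\langle\phi,\cN_x\phi\rangle\;.
\end{equation}
\end{lemma}

\begin{proof}
Let $\omega$ be separated. Pairs that share a particle or a hole are close, so this does not happen within $\omega$. Hence $J|\omega\rangle$ is, up to a sign, the normalized Slater determinant obtained from $\psiF$ by emptying the holes and filling the particles of $\omega$.

In this determinant, consider a filled $p\in\BFc$ and an empty $h\in\BF$ with $|p-h|\le R$. They belong to pairs $(p,h')$ and $(p',h)$ in $\omega$. Then $|h-h'|\le2R$, so these pairs coincide and $(p,h)\in\omega$. Thus $\omega$ can be read off from the determinant. Different $\omega$ therefore give orthogonal determinants, which proves that $J$ is an isometry and that \eqref{eq:nqexact} holds.

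The same observation shows that $b_xJ|\omega\rangle=0$ for $x\in L_k\setminus\omega$. For $x=(p,h)\in\omega$ we have $b_xJ|\omega\rangle = b_xb_x^*J|\omega\setminus\{x\}\rangle = J|\omega\setminus\{x\}\rangle$, because $b_xb_x^* = a_h^*a_h(1-a_p^*a_p)$. Summing over $x\in L_k$ gives $b(k)J=Jc(k)$.
\end{proof}

\begin{lemma}[Comparison of Energies]
\label{lem:energy}
Let $\phi\in\ran P$ be normalized and have only components with an even number of bosons. Then
\[
	\langle J\phi,H_NJ\phi\rangle \le E_N^\HF + \langle\phi,H^{\bos}\phi\rangle + CN^{-1}\norm{\cN\phi}^2\;.
\]
\end{lemma}

\begin{proof}
Let $\psi := J\phi$. The vectors $J|\omega\rangle$ are eigenvectors of the kinetic energy. So the kinetic energy of $\psi$ exceeds that of $\psiF$ by exactly the expectation in $\phi$ of the first term of \eqref{eq:Hb}.

Up to an additive constant, the interaction equals $\frac1{2N}\sum_{k\in\Gamma}\hat V_k\rho_k^*\rho_k$, where $\rho_k := \sum_{m\in\ZZZ^3}a_{m+k}^*a_m$ acts as multiplication by $\sum_j e^{ik\cdot x_j}$. Since $\norm{\rho_k\psiF}^2=|L_k|$, the interaction energy of $\psi$ exceeds that of $\psiF$ by
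\begin{equation}
\label{eq:interaction}
	\frac1{2N}\sum_{k\in\Gamma}\hat V_k\big(\norm{\rho_k\psi}^2-|L_k|\big)\;.
\end{equation}
We split $\rho_k = b^*(k)+b(-k)+d(k)$ with
\[
	d(k) := \sum_{m,\,m+k\in\BFc}a_{m+k}^*a_m - \sum_{m,\,m+k\in\BF}a_ma_{m+k}^*\;.
\]
The subspace with $n$ particles outside $\BF$ and $n$ holes is invariant under $d(k)$. There $d(k)$ has norm at most $2n$, because the two sums are second quantizations of contractions, acting on the particles and on the holes respectively. Hence $\norm{d(k)\psi}\le2\norm{\cN\phi}$. Moreover, $n$ is even in $d(k)\psi$ and odd in $(b^*(k)+b(-k))\psi$, so these two vectors are orthogonal. Finally,
\[
	[b(k),b^*(k)] = \sum_{(p,h)\in L_k}\big(a_h^*a_h-a_p^*a_p\big) \le |L_k|\;.
\]
Together, these facts give
\[
	\norm{\rho_k\psi}^2-|L_k| \le \norm{b(k)\psi}^2+\norm{b(-k)\psi}^2+2\operatorname{Re}\langle\psi,b(k)b(-k)\psi\rangle+4\norm{\cN\phi}^2\;.
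\]
On the right only annihilation operators act on $\psi$. By Lemma~\ref{lem:J} we may replace $b$ by $c$ and $\psi$ by $\phi$ without any error. Inserting the result into \eqref{eq:interaction} and using $\hat V_{-k}=\hat V_k$ yields the second term of \eqref{eq:Hb} and the stated remainder.
\end{proof}

\section{Momentum Distribution and Energy of the Bosons}
\label{sec:bosonic}

\begin{proof}[Proof of Proposition~\ref{prop:bosonic}]
\underline{Diagonalization:} Let $u_x := c_x+c_{-x}^*$ and $v_x := c_x-c_{-x}^*$. In these variables the CCR are equivalent to
\begin{equation}
\label{eq:uv}
	u_x^*=u_{-x}\;, \quad v_x^*=-v_{-x}\;, \quad [u_x,u_y]=[v_x,v_y]=0\;, \quad [u_x,v_y^*]=2\delta_{x,y}\;.
\end{equation}
For a matrix $B$ write $(u,Bu)_k := \sum_{x,y\in X_k}B_{x,y}u_x^*u_y$. We have $u_x^*u_x+v_x^*v_x=2(\cN_x+\cN_{-x}+1)$, $\sum_{x\in X_k}u_x=c(k)+c^*(-k)$, and $\hbar\kappa|k|g_k=\hat V_k/(2N)$. Therefore
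\begin{equation}
\label{eq:Hbuv}
	H^{\bos} = \sum_{k\in\Gamma}\frac{\hbar\kappa|k|}{2}\Big((u,(D+2G)u)_k+(v,Dv)_k-2\tr(D_k+G_k)\Big)\;.
\end{equation}
Let $S := D^{\frac12}M^{-\frac12}$ and $S' := (S^T)^{-1}=D^{-\frac12}M^{\frac12}$. By \eqref{eq:matrices},
\begin{equation}
\label{eq:S}
	S^T(D+2G)S=M=(S')^TDS'\;, \qquad SS^T=A\;, \qquad S'(S')^T=A^{-1}\;.
\end{equation}
Define $\tilde u$ and $\tilde v$ by $u=S\tilde u$ and $v=S'\tilde v$. They again satisfy \eqref{eq:uv}, so the operators $\tilde c_x := \frac12(\tilde u_x+\tilde v_x)$ satisfy the CCR. From \eqref{eq:Phi} we get $c_x\Phi=\sum_y\Theta_{x,y}c_{-y}^*\Phi$, and hence
\[
	2(S\tilde c)_x\Phi = (u+Av)_x\Phi = \sum_{y\in X}\big((1+A)_{x,y}c_y+(1-A)_{x,y}c_{-y}^*\big)\Phi = 0\;.
\]
Thus all $\tilde c_x$ annihilate $\Phi$. By \eqref{eq:S}, the two quadratic terms in \eqref{eq:Hbuv} add up to
\[
	(\tilde u,M\tilde u)_k+(\tilde v,M\tilde v)_k = 2\sum_{x,y\in X_k}M_{x,y}\big(\tilde c_x^*\tilde c_y+\tilde c_{-x}\tilde c_{-y}^*\big)\;.
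\]
This operator multiplies $\Phi$ by $2\tr M_k$, where $M_k$ is the block of $M$ on $\ell^2(X_k)$. So $\Phi$ is an eigenvector of $H^{\bos}$, with eigenvalue
\begin{equation}
\label{eq:trace}
	E^{\bos}=\sum_{k\in\Gamma}\hbar\kappa|k|\tr(M_k-D_k-G_k)\;.
\end{equation}
The vectors $e_z := \tilde c_{-z}^*\Phi=\tilde u_z\Phi=-\tilde v_z\Phi$ are orthonormal, and
\[
	c_x\Phi=\frac12\sum_z(S-S')_{x,z}\,e_z\;, \qquad c_{-x}^*\Phi=\frac12\sum_z(S+S')_{x,z}\,e_z\;.
\]
Taking inner products, we find
\begin{equation}
\label{eq:covariance}
	\ev{c_x^*c_y}=\tfrac14(A+A^{-1}-2)_{x,y}\;, \qquad \ev{c_{-x}c_y}=\tfrac14(A-A^{-1})_{x,y}\;.
\end{equation}

\noindent\underline{Evaluation:} The expressions \eqref{eq:covariance} vanish unless $x$ and $y$ lie in the same $X_k$. We fix $k$ and restrict all matrices to this block. Then $M^2-D^2$ is the rank-one matrix with entries $2g_k\sqrt{\lambda_x\lambda_y}$. Hence
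\begin{equation}
\label{eq:det}
	\frac{\det(M^2+\mu^2)}{\det(D^2+\mu^2)}=1+Q_k(\mu)\;,
\end{equation}
and by the Sherman--Morrison formula $Y(\mu) := (D^2+\mu^2)^{-1}-(M^2+\mu^2)^{-1}$ has entries
\[
	Y(\mu)_{x,y}=\frac{2g_k\sqrt{\lambda_x\lambda_y}}{(\mu^2+\lambda_x^2)(\mu^2+\lambda_y^2)(1+Q_k(\mu))}\;.
\]
For $s,t>0$ we have $\int_0^\infty\log\frac{s^2+\mu^2}{t^2+\mu^2}\,\di\mu=\pi(s-t)$, so \eqref{eq:det} gives $\tr(M-D)=\frac1\pi\int_0^\infty\log(1+Q_k)\,\di\mu$. Also $\tr G=g_k|X_k|=\frac1\pi\int_0^\infty Q_k\,\di\mu$. With \eqref{eq:trace} this proves \eqref{eq:Eb}.

The spectral theorem and the identity $\frac2\pi\int_0^\infty(s^2+\mu^2)^{-1}\di\mu=s^{-1}$ give
\[
	D^{-1}-M^{-1}=\frac2\pi\int_0^\infty Y(\mu)\,\di\mu\;, \qquad M-D=\frac2\pi\int_0^\infty\mu^2\,Y(\mu)\,\di\mu\;.
\]
We insert these into $A-1=-D^{\frac12}(D^{-1}-M^{-1})D^{\frac12}$ and $A^{-1}-1=D^{-\frac12}(M-D)D^{-\frac12}$. Then \eqref{eq:covariance} becomes
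\begin{align*}
	\ev{c_x^*c_y} &= \frac{g_k}{\pi}\int_0^\infty\frac{\mu^2-\lambda_x\lambda_y}{(\mu^2+\lambda_x^2)(\mu^2+\lambda_y^2)}\,\frac{\di\mu}{1+Q_k(\mu)}\;,\\
	\ev{c_{-x}c_y} &= -\frac{g_k}{\pi}\int_0^\infty\frac{\mu^2+\lambda_x\lambda_y}{(\mu^2+\lambda_x^2)(\mu^2+\lambda_y^2)}\,\frac{\di\mu}{1+Q_k(\mu)}\;.
\end{align*}
The first line with $x=y$ is \eqref{eq:Nx}. Since $Q_k\ge0$, both lines are bounded in absolute value by
\[
	\frac{g_k}{\pi}\int_0^\infty\frac{(\mu^2+\lambda_x\lambda_y)\,\di\mu}{(\mu^2+\lambda_x^2)(\mu^2+\lambda_y^2)}=\frac{g_k}{\lambda_x+\lambda_y}\le\sqrt{w_xw_y}\;.
\]
As $w_{-x}=w_x$, this proves \eqref{eq:twopoint}.
\end{proof}

\section{Controlling the Projection Error}
\label{sec:projection}

We first compare the lattice sum $Q_k$ with the integral $Q_k^{(0)}$. This also bounds the sum of the weights $w_x$.

\begin{lemma}[Counting Pairs]
\label{lem:Q}
For all $k\in\Gamma$ and $\mu\ge0$,
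\begin{equation}
\label{eq:Q}
	|Q_k(\mu)-Q_k^{(0)}(\mu)|\le\frac{C\eta}{1+\mu^2}\;.
\end{equation}
\end{lemma}

\begin{proof}
Partition $\ZZZ^3$ into chains $m+\ZZZ k$. The chains are the lattice points of $\RRR^3/\ZZZ k$, and the unit cubes centered at them tile this space. Comparing volumes, the number of chains within distance $r$ of the axis $\RRR k$ lies between $\pi|k|(r-1)_+^2$ and $\pi|k|(r+1)^2$. To a chain at distance $r\le\kF$ assign the half-length $\ell := (\kF^2-r^2)^{1/2}$. For $t\ge0$, the number of chains with $\ell\ge t$ is then
\[
	\nu(t)=\pi|k|(\kF^2-t^2)_++\cO(\kF)\;.
\]
A point $m$ of such a chain lies in $\BF$ if and only if $|\hat k\cdot m|\le\ell$. So the chain contains at most one pair $x=(h+k,h)\in L_k$, and exactly one if $\ell\ge|k|/2$. This pair satisfies $\hat k\cdot h\le\ell<\hat k\cdot h+|k|$, so $|\kF\lambda_x-\ell|\le|k|/2$ by \eqref{eq:lambda}. For $s\in[\eta,2]$, the number $\sigma(s)$ of $x\in L_k$ with $\lambda_x\ge s$ therefore lies between $\nu(\kF s+|k|/2)$ and $\nu(\kF s-|k|/2)$. Thus, uniformly in $s$,
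\[
	\sigma(s)=\pi|k|\kF^2(1-s^2)_++\cO(\kF)\;.
\]
With $f(s) := s/(s^2+\mu^2)$, an integration by parts in the main term gives
\begin{align*}
	\sum_{x\in X_k}f(\lambda_x) &= f(\eta)\sigma(\eta)+\int_\eta^2f'(s)\sigma(s)\,\di s\\
	&= 2\pi|k|\kF^2\int_\eta^1sf(s)\,\di s+\cO(\kF)\Big(f(\eta)+\int_\eta^2|f'(s)|\,\di s\Big)\;.
\end{align*}
Since $f$ is positive and unimodal, the last bracket is at most
\[
	2\max_{[\eta,2]}f\le2\min\{\eta^{-1},2\mu^{-2}\}\le\frac{C}{\eta(1+\mu^2)}\;.
\]
We multiply by $2g_k$ and use $4\pi g_k|k|\kF^2=2\pi\kappa\hat V_k$ and $g_k\kF\le C\hbar=C\eta^2$. The claim follows from the integral form of $Q_k^{(0)}$ in \eqref{eq:abbreviations}, because $\int_0^\eta sf(s)\,\di s\le\eta/(1+\mu^2)$.
\end{proof}

By \eqref{eq:abbreviations} and \eqref{eq:Q}, both $Q_k^{(0)}$ and $Q_k$ lie between $0$ and $C/(1+\mu^2)$. In view of \eqref{eq:Qw} and \eqref{eq:Eb}, it follows that
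\begin{equation}
\label{eq:weights}
	\sum_{x\in X}w_x=\frac12\sum_{k\in\Gamma}Q_k(0)\le C\;, \qquad
	\max_{x\in X}w_x\le\frac{CN^{-\frac23}}{\eta}=CN^{-\frac12}\;, \qquad
	|E^{\bos}|\le C\hbar\;.
\end{equation}

\begin{lemma}[Close Pairs Are Rare]
\label{lem:wick}
For all $z\in X$,
\begin{equation}
\label{eq:wick}
	\ev{\cN_zP^\perp}\le CN^{-\frac12}w_z\;.
\end{equation}
Moreover, $\ev{(\cN+1)P^\perp}\le CN^{-\frac12}$ and $\ev{\cN^2}\le C$.
\end{lemma}

\begin{proof}
Wick's theorem and \eqref{eq:twopoint} give, for any $x_1,\dots,x_m\in X$,
\begin{equation}
\label{eq:moments}
	\norm{c_{x_1}\cdots c_{x_m}\Phi}^2=\ev{c_{x_m}^*\cdots c_{x_1}^*c_{x_1}\cdots c_{x_m}}\le(2m-1)!!\;w_{x_1}\cdots w_{x_m}\;.
\end{equation}
Consider the operator
\[
	W := \sum_{x\sim y}c_x^*c_y^*c_yc_x=\sum_{x\sim y}\cN_x(\cN_y-\delta_{x,y})\;,
\]
where the sum runs over ordered couples and includes $x=y$. It is diagonal in the occupation number basis, its eigenvalues are non-negative integers, and its kernel is $\ran P$. Since $\cN_z$ is diagonal in the same basis, $0\le\cN_zP^\perp\le\cN_zW$. Normal ordering and \eqref{eq:moments} yield
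\begin{align*}
	\ev{\cN_zW} &= \sum_{x\sim y}\norm{c_zc_yc_x\Phi}^2+2\sum_{y:\,y\sim z}\norm{c_yc_z\Phi}^2\\
	&\le w_z\Big(15\sum_{x\sim y}w_xw_y+6\sum_{y:\,y\sim z}w_y\Big)\;.
\end{align*}
Each pair is close to at most $C$ pairs, so the bracket is at most $CN^{-\frac12}$ by \eqref{eq:weights}. This proves \eqref{eq:wick}. The second claim follows by summing over $z$, since $P^\perp\le\cN P^\perp$. Finally, \eqref{eq:moments} gives $\ev{\cN^2}\le3(\sum_xw_x)^2+\sum_xw_x\le C$.
\end{proof}

\section{Proof of Theorem~\ref{thm:reduction}}
\label{sec:proofreduction}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Let $\phi := P\Phi/\norm{P\Phi}$, so that $\psi_N=J\phi$. By Lemma~\ref{lem:wick} we have $\norm{P\Phi}^2=1-\ev{P^\perp}\ge\frac12$. The projection $P$ commutes with $\cN_x$, and $\ev{\cN_x}\le w_x$. So Lemma~\ref{lem:wick} and \eqref{eq:weights} give
\[
	\big|\langle\phi,\cN_x\phi\rangle-\ev{\cN_x}\big|
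	=\frac{\big|\ev{\cN_x}\ev{P^\perp}-\ev{\cN_xP^\perp}\big|}{1-\ev{P^\perp}}
	\le CN^{-\frac12}w_x\le CN^{-1}\;.
\]
Summing over $x\in X^q$ and using \eqref{eq:nqexact} proves the first bound in \eqref{eq:reduction}.

For the energy, note that $c^*(k)c(k)\le|X_k|\cN$, and hence
\[
	c(k)c(-k)+c^*(-k)c^*(k)\le c(k)c^*(k)+c^*(-k)c(-k)\le|X_k|(2\cN+1)\;.
\]
Since $\lambda_x\le2$, we have $g_k|X_k|\le2\sum_xw_x\le C$, which means $\hat V_k|X_k|/N\le C\hbar$. Together with $|E^{\bos}|\le C\hbar$, this shows that
\[
	\widetilde H := H^{\bos}-E^{\bos}\le C\hbar(\cN+1)\;.
\]
Now $\widetilde H\Phi=0$ and $P\Phi=\Phi-P^\perp\Phi$. Therefore
\[
	\langle P\Phi,\widetilde HP\Phi\rangle=\langle P^\perp\Phi,\widetilde HP^\perp\Phi\rangle\le C\hbar\,\ev{(\cN+1)P^\perp}\le CN^{-\frac56}\;,
\]
so $\langle\phi,H^{\bos}\phi\rangle\le E^{\bos}+CN^{-\frac56}$. The vector $\phi$ has only even components, and $\norm{\cN\phi}^2\le2\ev{\cN^2}\le C$. Lemma~\ref{lem:energy} now gives the second bound in \eqref{eq:reduction}.
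\end{proof}

\section{Conclusion of the Proof of Theorems~\ref{thm:main} and~\ref{thm:jump}}
\label{sec:conclusion}

The main term in \eqref{eq:main} equals $\sum_{k\in\cD^q}g_kI_k(\lambda_{q,k})$, where
\[
	I_k(\lambda) := \frac1\pi\int_0^\infty\frac{\mu^2-\lambda^2}{(\mu^2+\lambda^2)^2}\,\frac{\di\mu}{1+Q_k^{(0)}(\mu)}\;.
\]
Since $Q_k$ and $Q_k^{(0)}$ are non-negative, \eqref{eq:Nx} and \eqref{eq:Q} imply
\begin{equation}
\label{eq:NxI}
	\big|\ev{\cN_x}-g_kI_k(\lambda_x)\big|\le Cg_k\eta\int_0^\infty\frac{\di\mu}{\mu^2+\lambda_x^2}\le\frac{Cg_k\eta}{\lambda_x} \qquad\text{for } x\in X_k\;.
\end{equation}

\begin{lemma}[Bounds on $I_k$]
\label{lem:I}
For $k\in\Gamma$ and $\lambda>0$ we have $0\le I_k(\lambda)\le C(1+|\log\lambda|)$ and $|I_k'(\lambda)|\le C/\lambda$.
\end{lemma}

\begin{proof}
Let $F := (1+Q_k^{(0)})^{-1}$. By \eqref{eq:abbreviations}, $Q_k^{(0)}$ is decreasing and its derivative is at least $-C\arctan(1/\mu)$. So $0\le F'(\mu)\le C\min\{1,\mu^{-1}\}$. Integration by parts gives
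\[
	I_k(\lambda)=\frac1\pi\int_0^\infty\frac{\mu}{\mu^2+\lambda^2}\,F'(\mu)\,\di\mu\;.
\]
The first claim follows by splitting this integral at $\mu=1$. Differentiating under the integral gives $|I_k'(\lambda)|\le C\int_0^\infty2\lambda\mu(\mu^2+\lambda^2)^{-2}\,\di\mu=C/\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\underline{Energy:} The function $t\mapsto\log(1+t)-t$ has Lipschitz constant $1$ on $[0,\infty)$. By \eqref{eq:Q}, replacing $Q_k$ by $Q_k^{(0)}$ in \eqref{eq:Eb} therefore costs $\cO(\hbar\eta)$. Replacing $\kappa$ by $\kappa_0$ afterwards costs $\cO(\hbar^2)$. The result is \eqref{eq:ERPA}, because $\frac1\pi\int_0^\infty Q_k^{(0)}\,\di\mu=\frac\pi2\kappa\hat V_k$. So Theorem~\ref{thm:reduction} gives
\[
	\langle\psi_N,H_N\psi_N\rangle\le E_N^\HF+E_N^\RPA+CN^{-\frac13-\frac16}\;.
\]
With \eqref{eq:rpa}, this proves \eqref{eq:mainenergy} for $\alpha=\min\{\alpha_0,\frac16\}$.

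\smallskip

\noindent\underline{Momentum distribution:} Clearly $n_q\ge0$. If $\cD^q$ is empty, then so is $X^q$, and $n_q=0$ by \eqref{eq:nqexact}. If $\lambda_{q,k}=0$ for some $k\in\cD^q$, then \eqref{eq:main} holds trivially because $I_k(0)=+\infty$. We may thus assume that $\cD^q$ is not empty and that $\epsilon\le\lambda_{q,k}\le1$ for all $k\in\cD^q$.

Each $k\in\cD^q$ determines exactly one pair $x=(p,h)\in L_k$ with $q\in\{p,h\}$, and $X^q$ consists of those among these pairs that have $\lambda_x\ge\eta$. Fix $k$ and write $\lambda := \lambda_{q,k}$. Since $|\frac{p+h}2-q|\le R$ and $\big||q|-\kF\big|\le R$, \eqref{eq:lambda} gives
\[
	|\lambda_x-\lambda|\le\Big|\frac{p+h}{2\kF}-\frac{q}{|q|}\Big|\le\frac{2R}{\kF}\le\frac\eta2\;.
\]
If $\lambda_x\ge\eta$, then $\lambda_x\ge\lambda/2$, and \eqref{eq:NxI} and the bound on $I_k'$ yield
\[
	\big|\ev{\cN_x}-g_kI_k(\lambda)\big|\le Cg_k\eta\,\lambda^{-1}\;.
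\]
If $\lambda_x<\eta$, then $x$ does not contribute to $n_q^{\bos}$. In this case $\lambda\le2\eta$. As $\lambda(1+|\log\lambda|)$ is increasing on $(0,1)$, the bound on $I_k$ yields
\[
	0\le g_kI_k(\lambda)\le Cg_k\eta\,\lambda^{-1}\log N\;.
\]
We sum over $k\in\cD^q$, use $g_k\eta\le CN^{-\frac56}$, and apply Theorem~\ref{thm:reduction}. This gives
\[
	\Big|n_q-\sum_{k\in\cD^q}g_kI_k(\lambda_{q,k})\Big|\le CN^{-1}+C\epsilon^{-1}N^{-\frac56}\log N\le C\epsilon^{-1}N^{-\frac56}\log N\;,
\]
which is \eqref{eq:main} with equality and with the error bound \eqref{eq:mainerror}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jump}]
Every $x\in X$ has $\eta\le\lambda_x\le2$. So \eqref{eq:NxI} and Lemma~\ref{lem:I} give $\ev{\cN_x}\le CN^{-\frac23}\log N$. By Theorem~\ref{thm:reduction}, $n_q\le CN^{-\frac23}\log N$ uniformly in $q\in\ZZZ^3$.
\end{proof}

\end{document}
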